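\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathop{\rm Aut}\nolimits}
\newcommand{\w}{{\bf w}}
\newcommand{\vv}{{\bf v}}
\newcommand{\bu}{{\bf u}}
\newcommand{\e}{{\bf e}}
\newcommand{\x}{{\bf x}}
\newcommand{\degw}{\deg_{\w}}
\newcommand{\degu}{\deg_{\bu}}
\newcommand{\zs}{\{0\}}
\newcommand{\sm}{\setminus}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Zn}{{\bf N}_0}
\newcommand{\kx}{k[\x]}
\newcommand{\kI}{k[\x_I]}
\newcommand{\kJ}{k[{\bf f}_J]}

\begin{document}

\title{A short proof of Kuroda's theorem on weighted multidegrees of polynomial automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
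A theorem of Kuroda restricts the weighted degrees and initial forms of the components of a polynomial automorphism over a domain. We give a short proof of this theorem in its full generality. The main step is to write the variables as polynomials in one component of the automorphism, and to replace that component by the nearest root of these polynomials.
\end{abstract}

\section{Introduction}\label{sect:intro}

Let $k$ be a domain of any characteristic, and let $\kx=k[x_1,\ldots,x_n]$ be a polynomial ring over $k$ with $n\geq 1$. We write $\Zn$ for the set of nonnegative integers, and $\x^a=x_1^{a_1}\cdots x_n^{a_n}$ for $a\in\Zn^n$. An automorphism $F\in\Aut_k\kx$ is identified with the tuple $(f_1,\ldots,f_n)$, where $f_j=F(x_j)$.

Fix a totally ordered additive group $\Gamma$ and a weight $\w=(w_1,\ldots,w_n)\in\Gamma^n$, and put $a\cdot\w=\sum_ia_iw_i$. For a nonzero polynomial $f=\sum_ac_a\x^a$, the $\w$-{\it degree} and the $\w$-{\it initial form} are
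$$
\degw f=\max\{a\cdot\w\mid c_a\neq0\}
\quad\text{and}\quad
f^{\w}=\sum_{a\cdot\w=\degw f}c_a\x^a .
$$
We also set $\degw0=-\infty$. As $k$ is a domain, nonzero $f$ and $g$ satisfy
\begin{equation}\label{eq:prod}
\degw fg=\degw f+\degw g\quad\text{and}\quad(fg)^{\w}=f^{\w}g^{\w}.
\end{equation}

Given $F\in\Aut_k\kx$ and a nonempty subset $I$ of $\{1,\ldots,n\}$, we put
\begin{gather*}
\kI=k[\{x_i\mid i\in I\}],\quad
J=\{j\mid f_j\in\kI\},\quad
\kJ=k[\{f_j\mid j\in J\}],\\
I_0=\Bigl\{i\in I\Bigm|\degw f_j\in\sum_{h\in I\sm\{i\}}\Zn w_h\text{ for all }j\in J\Bigr\},
\end{gather*}
where an empty sum is $\zs$. Our purpose is to give a simple proof of the following result.

\begin{thm}[{Kuroda~\cite[Theorem 1.1]{K}}]\label{thm:main}
Let $k$, $\w$, $F$ and $I$ be as above.

\noindent{\rm (i)} One of the following two statements is true.

{\rm (a)} Some bijection $\sigma:J\to I$ satisfies $\degw f_j=w_{\sigma(j)}$ for all $j\in J$.

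{\rm (b)} At least one of the inequalities $\sum_{j\in J}\degw f_j>\sum_{i\in I}w_i$ and $\#I>\#J$ holds. Moreover, given $\vv\in\Gamma^n$, one can find $i\in I_0$ for which $x_i$ divides none of the $(f_j^{\w})^{\vv}$ with $j\in J$.

\noindent{\rm (ii)} If $\#I>\#J$, then, given $f\in\kJ\sm\zs$ and $\vv\in\Gamma^n$, one can find $i\in I_0$ for which $x_i$ does not divide $(f^{\w})^{\vv}$.
\end{thm}

A typical application concerns {\it stable coordinates}, that is, elements of $\kx$ which are components of an automorphism of $k[x_1,\ldots,x_m]$ for some $m\geq n$.

\begin{cor}[{\cite[Theorem 1.3]{K}}]
If $n\geq2$ and $f$ is a stable coordinate of $\kx$, then $\degw f$ lies in $\sum_{h\neq i}\Zn w_h$ for some $1\leq i\leq n$.
\end{cor}

Indeed, extend $\w$ by zeros and apply Theorem~\ref{thm:main} (i) in $m$ variables with $I=\{1,\ldots,n\}$. In case (a), $\degw f$ is one of $w_1,\ldots,w_n$, and in case (b) the set $I_0$ is nonempty.

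Results of this kind go back to Hadas~\cite{H}, who showed in characteristic zero that each vertex of the Newton polytope of a component of an automorphism lies on a coordinate hyperplane. Derksen, Hadas and Makar-Limanov~\cite{DHM} proved the same for invariants of nontrivial additive group actions, and Kuroda~\cite{Kst} extended their theorem to stable invariants. The latter proof introduces a new variable with a suitable weight, passes to the initial homomorphism of the action, proves that it is injective, and uses the algebraic and factorial closedness of its ring of invariants. The proof of Theorem~\ref{thm:main} in \cite{K} rests on \cite[Theorem 1.4]{Kst} and on three further ingredients: a study of initial algebras, a description of the automorphisms of minimal weighted degree by means of differential forms, and an approximation of weights by convex geometry (Sections 2, 3 and 5 of \cite{K}).

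Our proof uses none of these results. When one component of $F$ varies and the others stay fixed, the point $(x_1,\ldots,x_n)$ moves along a curve isomorphic to the affine line. We move it to the {\it nearest} place where some $x_i$ with $i\in I$ vanishes. By the ultrametric inequality, this does not increase the degree of any $x_h$ with $h\in I$. So a polynomial in these variables which is constant along the curve must attain its degree on a monomial free of $x_i$. Section~\ref{sect:root} makes this precise, and Section~\ref{sect:proof} deduces Theorem~\ref{thm:main} by linear algebra. The only result we quote is the classical fact that valuations extend to larger fields. Section~\ref{sect:rmk}, which is not needed for the proof, shows that even this can be avoided.

\section{Nearest root principle}\label{sect:root}

By a {\it degree function} on a field $K$ we mean the negative of a Krull valuation. Thus, it is a map $\delta$ from $K^{\times}$ to a totally ordered additive group, extended by $\delta(0)=-\infty$, such that
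$$
\delta(ab)=\delta(a)+\delta(b)\quad\text{and}\quad
\delta(a\pm b)\leq\max\{\delta(a),\delta(b)\}.
$$
Chevalley's extension theorem (see \cite[Section 3.1]{EP}) states that {\it a degree function $\delta$ on $K$ extends to any field containing $K$, with values in a totally ordered additive group having $\delta(K^{\times})$ as an ordered subgroup.}

Let $\Lambda$ be any totally ordered additive group, and let $\bu=(u_1,\ldots,u_n)\in\Lambda^n$. By (\ref{eq:prod}), the rule $f/g\mapsto\degu f-\degu g$ defines a degree function on the field of fractions of $\kx$. We extend it to a degree function $\delta$ on an algebraic closure $\Omega$ of this field.

The statement of the next lemma is essentially a case of \cite[Theorem 1.4]{Kst}, but the proof is different. The estimate (\ref{eq:near}) is a familiar one in valuation theory.

\begin{lem}\label{lem:key}
Suppose that $\kx=A[y]$ is a polynomial ring in one variable $y$ over a $k$-subalgebra $A$, and that $\kI\not\subset A$. Then there is $i\in I$ such that $x_i$ does not divide $f^{\bu}$ for any nonzero $f\in A\cap\kI$.
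\end{lem}

\begin{proof}
For $h\in I$, write $x_h=p_h(y)$ with $p_h\in A[T]$. Since $\kI\not\subset A$, some $p_h$ is nonconstant. Among the roots in $\Omega$ of all the $p_h$, choose a root $\rho$ for which $\delta(y-\rho)$ is least, and let $i\in I$ be such that $p_i(\rho)=0$. Each root $\rho'$ of each $p_h$ satisfies
\begin{equation}\label{eq:near}
\delta(\rho-\rho')\leq\max\{\delta(y-\rho),\delta(y-\rho')\}=\delta(y-\rho').
\end{equation}
Splitting $p_h$ into linear factors over $\Omega$, we obtain
\begin{equation}\label{eq:bound}
\delta(p_h(\rho))\leq\delta(p_h(y))=u_h\quad\text{for all }h\in I.
\end{equation}

Now let $f=\sum_ac_a\x^a$ be a nonzero element of $A\cap\kI$. The $A$-algebra homomorphism $A[y]\to\Omega$ given by $y\mapsto\rho$ fixes $f$ and sends $x_i$ to $0$. Hence
$$
f=\sum_{a\,:\,a_i=0}c_a\prod_{h\in I\sm\{i\}}p_h(\rho)^{a_h}.
$$
By (\ref{eq:bound}), it follows that $\degu f=\delta(f)\leq a\cdot\bu$ for some $a$ with $c_a\neq0$ and $a_i=0$. For this $a$, the monomial $\x^a$ occurs in $f^{\bu}$ and is not divisible by $x_i$.
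\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

Fix $\vv=(v_1,\ldots,v_n)\in\Gamma^n$, and let $\e_1,\ldots,\e_n$ be the standard basis of $\Z^n$. We order $\Lambda=\Gamma\times\Gamma\times\Z^n$ lexicographically and take $u_i=(w_i,v_i,\e_i)$, so that $\degu\x^a=(a\cdot\w,a\cdot\vv,a)$. For $f\neq0$, the form $f^{\bu}$ is then a single term of $(f^{\w})^{\vv}$. Denote its exponent vector by $\alpha(f)=(\alpha_1(f),\ldots,\alpha_n(f))$. We have $\degw f=\alpha(f)\cdot\w$, and
\begin{equation}\label{eq:div}
\alpha_i(f)=0\ \text{ implies that $x_i$ does not divide }(f^{\w})^{\vv}.
\end{equation}
For $j\in J$, the vector $\alpha(f_j)$ is supported in $I$. Therefore
$$
I_1:=\{i\in I\mid\alpha_i(f_j)=0\text{ for all }j\in J\}
$$
is a subset of $I_0$.

\begin{lem}\label{lem:cases}
{\rm (i)} If $\kI\neq\kJ$, then there is $i\in I_1$ such that $\alpha_i(f)=0$ for all $f\in\kJ\sm\zs$.

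\noindent{\rm (ii)} If $I_1=\emptyset$, then statement {\rm (a)} of Theorem~{\rm\ref{thm:main}} holds.
\end{lem}

\begin{proof}
For each $l$, the ring $\kx$ is a polynomial ring in $f_l$ over $A_l:=k[\{f_j\mid j\neq l\}]$.

(i) Take an element of $\kI\sm\kJ$. Written as a polynomial in $f_1,\ldots,f_n$, it involves some $f_l$ with $l\notin J$. Then $\kI\not\subset A_l$ and $\kJ\subset A_l\cap\kI$. Lemma~\ref{lem:key} gives $i\in I$ such that $\alpha_i$ vanishes on $\kJ\sm\zs$, and in particular $i\in I_1$.

(ii) By (i), we have $\kI=\kJ$. Let $l\in J$. Since $f_l\in\kI\sm A_l$, Lemma~\ref{lem:key} gives $i\in I$ with $\alpha_i(f_j)=0$ for all $j\in J\sm\{l\}$. Since $i\notin I_1$, we have $\alpha_i(f_l)\neq0$. As $l$ is arbitrary, the vectors $\alpha(f_j)$ for $j\in J$ are linearly independent.

By (\ref{eq:prod}), distinct monomials in these $f_j$ therefore have distinct $\bu$-degrees. Hence $\alpha(f)\in\sum_{j\in J}\Zn\alpha(f_j)$ for every nonzero $f\in\kJ=\kI$. Taking $f=x_i$ with $i\in I$, we see that $\e_i$ is a sum of vectors $\alpha(f_j)\in\Zn^n$, so it equals one of them. The $\e_i$ with $i\in I$ already span a space containing every $\alpha(f_j)$, so by independence they exhaust these vectors. Thus $\alpha(f_j)=\e_{\sigma(j)}$ for a bijection $\sigma:J\to I$, and $\degw f_j=w_{\sigma(j)}$.
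\end{proof}

We can now prove part (ii) of Theorem~\ref{thm:main}. If $\#I>\#J$, then $\kI\neq\kJ$ by comparison of transcendence degrees. The assertion follows from Lemma~\ref{lem:cases} (i), (\ref{eq:div}) and $I_1\subset I_0$. Note that $i$ does not depend on $f$.

For part (i), suppose that (a) fails. Then $I_1\neq\emptyset$ by Lemma~\ref{lem:cases} (ii), whichever $\vv$ was fixed. In view of (\ref{eq:div}) and $I_1\subset I_0$, this gives the second assertion of (b).

For the first assertion of (b), we may assume that $\#I\leq\#J$. As in \cite[Lemma 3.1]{K}, we look at linear parts. Let $m_{ji}$ be the coefficient of the monomial $x_i$ in $f_j$. By the chain rule, the $n\times n$ matrix $(m_{ji})$ is invertible. Its rows indexed by $J$ vanish outside the columns indexed by $I$. Hence $\#I=\#J$, and the submatrix $(m_{ji})_{j\in J,i\in I}$ has nonzero determinant. A nonzero term of this determinant gives a bijection $\sigma:J\to I$ such that the monomial $x_{\sigma(j)}$ occurs in $f_j$, and so $\degw f_j\geq w_{\sigma(j)}$, for every $j\in J$. Since (a) fails, one of these inequalities is strict. Adding them, we get $\sum_{j\in J}\degw f_j>\sum_{i\in I}w_i$. Theorem~\ref{thm:main} is proved.\qed

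\section{A variant without valuations}\label{sect:rmk}

Section~\ref{sect:proof} uses Lemma~\ref{lem:key} only for a weight $\bu$ under which distinct monomials have distinct degrees. For such weights, the lemma is the case $\deg_yf=0$ of the inequality below, whose proof does not use Chevalley's theorem. The choice of $\tau$ in this proof is taken from \cite{DHM} and \cite[Section 2]{Kst}. It plays the role of the distance $\delta(y-\rho)$ to the nearest root.

\begin{prop}
Let $A$, $y$ and $I$ be as in Lemma~{\rm\ref{lem:key}}, and assume that $a\mapsto a\cdot\bu$ is injective on $\Zn^n$. Then there is $i\in I$ such that
$$
\deg_{x_i}f^{\bu}\leq\deg_yf\quad\text{for all }f\in\kI\sm\zs,
$$
where $\deg_y$ denotes the degree in $A[y]$.
\end{prop}

\begin{proof}
Define an $A$-algebra homomorphism $\phi:\kx\to\kx[t]$ by $\phi(y)=y+t$, and write $\phi(x_h)=x_h+\sum_{m\geq1}q_{h,m}t^m$ with $q_{h,m}\in\kx$. Since $\kI\not\subset A$, some $q_{h,m}$ with $h\in I$ is nonzero. In the ordered group $\Q\otimes_{\Z}\Lambda$, let
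$$
\tau=\min\{(u_h-\degu q_{h,m})/m\mid h\in I,\ m\geq1,\ q_{h,m}\neq0\},
$$
and suppose that the minimum is attained with $h=i$. Extend $\bu$ to a weight $\bu'$ on $\kx[t]$ by giving $t$ the weight $\tau$. Then $\deg_{\bu'}\phi(x_h)=u_h$ for all $h\in I$, and $\phi(x_i)^{\bu'}$ involves $t$.

Let $f\in\kI\sm\zs$ and $f^{\bu}=c\x^a$. The images under $\phi$ of the monomials of $f$ have distinct $\bu'$-degrees, so
$$
\phi(f)^{\bu'}=c\prod_{h\in I}\bigl(\phi(x_h)^{\bu'}\bigr)^{a_h}.
$$
Therefore $\deg_yf=\deg_t\phi(f)\geq\deg_t\phi(f)^{\bu'}\geq a_i$.
\end{proof}

\end{document}
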